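# A short proof of the central limit theorems for random functionals of discretized semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the three central limit theorems of Diop for sums of random functions of the increments of an Itô semimartingale, under weaker hypotheses. For unnormalized sums, the small jumps are controlled by halving intervals and summing a geometric series. For normalized sums, the Gaussian limit comes from Donsker's theorem, and the remaining terms are products of a strongly and a weakly convergent sequence in $L^2$.

## 1. Introduction

Let $X$ be an Itô semimartingale observed with mesh $h=h_n\to0$, and put $\Delta_iX=X_{ih}-X_{(i-1)h}$. For a random function $f(s,z,x)$, set
$$
V^n_t=\sum_{i\le t/h}f\big((i-1)h,X_{(i-1)h},\Delta_iX\big),\qquad
V'^n_t=h\sum_{i\le t/h}f\big((i-1)h,X_{(i-1)h},\Delta_iX/\sqrt h\big).
$$

**Known results.** For $f=f(x)$, the central limit theorem for $V'^n$ is due to Barndorff-Nielsen, Graversen, Jacod, Podolskij and Shephard [2] when $X$ is continuous and $f$ is even. Kinnebrock and Podolskij [14] found the bias that appears when $f$ is not even. Jacod [10] allowed jumps and also treated $V^n$.

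The main results of Diop [6] are the extensions to random $f(s,z,x)$: Theorem 3.2 for $V^n$, and Theorems 3.5 and 3.7 for $V'^n$. The standard account is Jacod and Protter [12, Chapters 5 and 10]. Its methods remain those of current work, such as Guo's extension to irregular grids [9].

**What is new.** We prove all three theorems in full. The contribution is the proof, which replaces the main technical steps as follows.

| Step | Method in [6, 10, 12] | Method here |
|---|---|---|
| Small jumps in $V^n$ | Itô's formula with jumps (in [6], for random functions, with five terms to estimate) | Halve each interval and sum a geometric series (Lemma 1) |
| Increment before a large jump | Enlargement of the filtration | The compensation formula (Lemma 2) |
| Gaussian limit of $V'^n$ | Jacod's stable limit theorem [13, IX.7.28], tested against all martingales orthogonal to $W$ | Donsker's theorem and an isometry (Lemma 3) |
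| Bias and Riemann-sum error in $V'^n$ | Second-order stochastic expansion, term-by-term cancellations, continuity estimates | One integration-by-parts identity and weak convergence in $L^2$ (Lemmas 4 and 5) |

We use only textbook stochastic calculus and weak convergence. No limit theorem or lemma about discretized semimartingales is quoted.

Several hypotheses of [6] drop out. For $V^n$, the function $f$ need not be adapted. For $V'^n$, we need no equicontinuity of $\nabla f$ and no path regularity of the drift, the jump coefficient or the volatility of volatility. The even and non-even cases become one statement. The laws of large numbers of [6], and the extensions announced without proof in its remarks, are neither used nor discussed.

**Borrowed ideas.**

- Separating large from small jumps and freezing the volatility are standard [2, 10]. The conclusion of Lemma 2 is from [10, 11].
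- Halving is the argument behind the sewing lemma [7, 8]. The Taylor bound we combine it with also appears in the proofs by Itô's formula; see [9].
- Lemma 3 combines blocking, as in [5], with truncation of a Hermite expansion, as in [3].
- Pairing slow and fast factors is the idea of Fejér's lemma and of two-scale convergence [1].
- Identity (10) is an elementary case of Malliavin duality, a tool used in high-frequency statistics in, for example, [4].

## 2. Statement

The filtered space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfies the usual conditions. It carries an $m$-dimensional Brownian motion $W$ and a Poisson measure $\mu$ with compensator $ds\,\lambda(dy)$. Write $\tilde\mu$ for the compensated measure, $E_s$ for $E[\,\cdot\mid\mathcal F_s]$, and $\Delta X_s$ for $X_s-X_{s-}$.

Let $\varpi$ be continuous, compactly supported and equal to the identity near $0$. The $d$-dimensional process $X$ is
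$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\varpi(\delta)\,d\tilde\mu+\int_0^t\!\!\int(\delta-\varpi(\delta))\,d\mu. \tag{1}
$$
A process $\Gamma$ is *locally bounded* if there are stopping times $\vartheta_k\uparrow\infty$ such that each $\Gamma_{\cdot\wedge\vartheta_k}1_{\{\vartheta_k>0\}}$ is bounded. The hypotheses on $X$ are the following, with $\nu\in\{1,2\}$.

**(X$_\nu$)** $b$ is predictable and locally bounded, $\sigma$ is adapted and càdlàg, and $\delta$ is predictable. There are stopping times $\vartheta_k\uparrow\infty$ and deterministic functions $\gamma_k$ with $|\delta(s,y)|\le\gamma_k(y)$ for $s\le\vartheta_k$ and $\int(1\wedge\gamma_k^\nu)\,d\lambda<\infty$.

**(Σ)** We have
$$
\sigma_t=\sigma_0+\int_0^t\tilde b_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+M_t+\sum_{s\le t}\Delta\sigma_s1_{\{|\Delta\sigma_s|\ge1\}}.
$$
Here $\tilde b$ and $\tilde\sigma$ are predictable and locally bounded, and $M$ is a local martingale orthogonal to $W$ with $|\Delta M|\le1$. Both $\langle M\rangle$ and the compensator of $\sum_{s\le t}1_{\{|\Delta\sigma_s|\ge1\}}$ have locally bounded densities.

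The function $f(\omega,s,z,x)\in\mathbb R^q$ is measurable, and $C^1$ in $(z,x)\in\mathbb R^d\times\mathbb R^d$. In the next two hypotheses, $\alpha>1/2$, $\Gamma$ is a locally bounded process, $\phi$ and $\theta$ are bounded on compact sets, and $s\le t$.

**(A)** $f(s,z,0)=0$ and $\nabla_xf(s,z,0)=0$. For $x$ in a neighbourhood of $0$, the gradients $\nabla_xf$ and $\nabla_zf$ are $C^1$ in $x$, and
$$|\nabla_x^2f|+|\nabla_x\nabla_zf|\le\Gamma_s\phi(z)\,|x|\,e(|x|),$$
where $e$ is nondecreasing and $e(0+)=0$. For all $x$,
$$|f(t,z,x)-f(s,z,x)|\le\Gamma_t\phi(z)(t-s)^\alpha\theta(x),$$
where $\theta(x)\le|x|^2$ near $0$.

**(B)** $f(\cdot,z,x)$ is adapted and, for some $p\ge0$,
$$|\nabla_{z,x}f(s,z,x)|\le\Gamma_s\phi(z)(1+|x|^p),\qquad |f(t,z,x)-f(s,z,x)|\le\Gamma_t\phi(z)(t-s)^\alpha(1+|x|^p).$$

Let $\rho$ be the standard Gaussian law on $\mathbb R^m$, and write $\rho(g)=\int g\,d\rho$. On a product extension take $U_j,U_j'$ with law $\rho$, variables $\kappa_j$ uniform on $(0,1)$, and a $q$-dimensional Brownian motion $\overline W$. All are independent of each other and of $\mathcal F$. Let $(T_j)$ enumerate the jump times of $X$, and put
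$$\xi_j=\sqrt{\kappa_j}\,\sigma_{T_j-}U_j,\qquad \xi_j'=\sqrt{1-\kappa_j}\,\sigma_{T_j}U_j',\qquad t_h=h\lfloor t/h\rfloor .$$
Convergence of processes refers to the Skorokhod topology.

**Theorem A.** *Under (X$_2$) and (A), the processes*
$$\mathcal E^n(f)_t=h^{-1/2}\Big(V^n_t-\sum_{s\le t_h}f(s,X_{s-},\Delta X_s)\Big)$$
*converge stably in law to*
$$F(f)_t=\sum_{T_j\le t}\Big(\nabla_xf(T_j,X_{T_j-},\Delta X_{T_j})(\xi_j+\xi_j')-\nabla_zf(T_j,X_{T_j-},\Delta X_{T_j})\,\xi_j\Big).$$

For the second theorem, put $b'_s=b_s-\int\varpi(\delta(s,y))\lambda(dy)$ and, for $u\in\mathbb R^m$,
$$
g_s(u)=f(s,X_s,\sigma_su),\qquad \psi_s(u)=\nabla_xf(s,X_s,\sigma_su),
$$
$$
r^j_s(u)=b'^j_s+\tfrac12\sum_{k,l}\tilde\sigma^{jkl}_s\big(u_ku_l-1_{\{k=l\}}\big).
$$
Let $w_s=\int g_s(u)u^\top\rho(du)$, and let $\bar w_s$ be the nonnegative square root of the matrix $\rho(g_sg_s^\top)-\rho(g_s)\rho(g_s)^\top-w_sw_s^\top$.

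**Theorem B.** *Assume (X$_1$), (Σ) and (B). Assume also that either $\delta=0$ or $|f|+|\nabla_xf|\le\Gamma_s\phi(z)$. Then, stably in law as processes,*
$$
h^{-1/2}\Big(V'^n_t-\int_0^t\rho(g_s)\,ds\Big)\longrightarrow\int_0^t\rho(\psi_sr_s)\,ds+\int_0^tw_s\,dW_s+\int_0^t\bar w_s\,d\overline W_s. \tag{2}
$$

**These contain the theorems of [6].** Diop's $(N_1)$ is (X$_2$), and his $(M_1)$ implies (A). Since $f$ is continuous in time, his $f(s-,\cdot,\cdot)$ is $f(s,\cdot,\cdot)$. So Theorem A gives his Theorem 3.2.

His $(N_2(s))$ implies (Σ), after $\tilde\sigma$ is replaced by its left limit. It implies (X$_1$) when $s\le1$. If $X$ is continuous, then $\delta=0$ almost everywhere and we may take $\delta=0$. His $(M_2)$ implies (B), and $(M_2')$ adds the bound in Theorem B. Finally:

- If $f$ is even in $x$, then $g_s$ and $r_s$ are even and $\psi_s$ is odd. The first two terms of the limit vanish, which gives his Theorem 3.5.
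- If $b'=0$ and $\tilde\sigma=0$, then $r=0$, which gives his Theorem 3.7.

## 3. Preliminaries

The limits have no fixed times of discontinuity, so it suffices to work on a fixed interval $[0,T]$. We assume $h\le1$. A *cell* is an interval $((i-1)h,ih]$, and $\tau=\tau(s)$ is the left endpoint of the cell containing $s$. Fix a smooth $\chi:\mathbb R^d\to[0,1]$ with $\chi(x)=1$ for $|x|\le1/2$ and $\chi(x)=0$ for $|x|\ge1$.

### Stable convergence

Recall that $Y_n\to Y$ *stably* if $E[\zeta\varphi(Y_n)]\to E[\zeta\varphi(Y)]$ for all bounded $\mathcal F$-measurable $\zeta$ and all bounded continuous $\varphi$. We use three standard facts about variables in Polish spaces.

- **(S1)** If $Y_n\to Y$ stably and $Z_n\to Z$ in probability on $\Omega$, then $(Y_n,Z_n)\to(Y,Z)$ stably. Continuous maps preserve stable convergence.
- **(S2)** Let every $Y_n$ be a function of one $\mathcal F$-measurable variable $Z$. Let $Y$ be a function of $Z$ and of variables independent of $\mathcal F$. If $(Z,Y_n)\to(Z,Y)$ in law, then $Y_n\to Y$ stably.
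- **(S3)** Suppose that $Y_n^K\to Y^K$ stably for each $K$, that $Y^K\to Y$ in probability, and that $\lim_K\limsup_nP(\mathrm{dist}(Y_n,Y_n^K)>\eta)=0$ for all $\eta>0$. Then $Y_n\to Y$ stably.

Fact (S1) is Slutsky's lemma for stable convergence. For (S2), replace $\zeta$ by $E[\zeta\mid Z]$ and approximate this in $L^1$ by bounded continuous functions of $Z$. For (S3), test against Lipschitz $\varphi$.

### Localization

We may assume (L1), and in Theorem B also (L2) and (L3):

- **(L1)** $b$ and $\sigma$ are bounded, and $|\delta(s,y)|\le\gamma(y)$ with $\gamma$ bounded and $\int\gamma^\nu d\lambda<\infty$.
- **(L2)** $\sigma=\sigma_0+\int a_s\,ds+N$, where $a$ is bounded and $N$ is a martingale. The density of $\langle N\rangle$ is bounded, and $d\langle N^{jk},W^l\rangle_s=\tilde\sigma^{jkl}_sds$ with $\tilde\sigma$ bounded.
- **(L3)** The bounds on $f$ hold with a constant in place of $\Gamma\phi$, and $|f|\le C(1+|x|^p)$.

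To see this, choose a stopping time $\vartheta\le\vartheta_k$ and a large constant $K$ with three properties. First, the event $\Omega_0=\{\vartheta>T,\ \sup_{s\le T}|X_s|\le K/2\}$ has probability close to $1$. Second, $|\sigma|\le K$ on $[0,\vartheta)$. Third, on $\{\vartheta>0\}$ all locally bounded processes in the hypotheses are bounded on $[0,\vartheta]$. In Theorem B we include among them the continuous adapted process $f(s,0,0)$.

Set $b$ and $\delta$ to zero outside $(0,\vartheta]$, and set $\delta$ to zero where $|\delta|>K$. In Theorem A, replace $\sigma$ by $\sigma1_{[0,\vartheta)}$.

In Theorem B, delete the jumps larger than $2K$ from the sum in (Σ), stop at $\vartheta$, and multiply by $1_{\{\vartheta>0\}}$. The new $\sigma$ is bounded, and compensating the remaining sum gives (L2). Replace $f$ by $1_{\{\vartheta>0\}}f(s\wedge\vartheta,z,x)\chi(z/K)$, which gives (L3) with a larger $p$.

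Now redefine $X$ by (1). On $\Omega_0$, neither the statistics nor the $\mathcal F$-conditional laws of the limits have changed on $[0,T]$. This justifies the reduction.

Under (L1), $X-X_0$ is the sum of a drift with bounded density, $\int\sigma\,dW$, and $\iint\delta\,d\tilde\mu$. Put $Z=X$ in Theorem A and $Z=(X,\sigma)$ in Theorem B. The Itô isometry gives
$$
|E_s(Z_t-Z_s)|+E_s|Z_t-Z_s|^2\le C(t-s)\qquad(0\le t-s\le1). \tag{3}
$$

## 4. Proof of Theorem A

We use twice the following elementary property of a càdlàg path on a compact interval.

**(★)** If a finite set contains the times of all jumps larger than $\eta$, then every sufficiently short interval $(u,v]$ avoiding that set has an increment of size at most $2\eta$.

### Small jumps

For an interval $J$, let $x_J$ and $y_J$ be the increments of $X$ over its first and second halves. For $I=(u,v]$ of length at most $1$, put
$$Q(I)=\sum_J|x_J|\,|y_J|\,(|x_J|+|y_J|).$$
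The sum runs over $I$ and all intervals obtained from $I$ by repeated halving.

**Lemma 1.** *We have $EQ(I)\le C|I|^{3/2}$. Moreover, outside a null set, the following holds for all $g$ and $a$. Let $g(z,x)$ be $C^1$, and $C^2$ in $x$, with $g(z,0)=0$ and $\nabla_xg(z,0)=0$. Suppose that*
$$|\nabla^2_xg|\le a|x|,\qquad|\nabla_zg|\le a|x|^2 \tag{4}$$
*for all $x$ and all $z$ in a closed ball containing $X([u,v])$. Then*
$$\Big|g(X_u,X_v-X_u)-\sum_{s\in I}g(X_{s-},\Delta X_s)\Big|\le2aQ(I).$$

*Proof.* Condition at the midpoint of $J$ and use (3). The term indexed by $J$ has mean at most $C|J|^{3/2}$, so
$$EQ(I)\le C\sum_{k\ge0}2^k(2^{-k}|I|)^{3/2}\le C|I|^{3/2}.$$

Since $g(z,0)=0$,
$$g(z,x+y)-g(z,x)-g(z,y)=\int_0^1\!\!\int_0^1\nabla_x^2g(z,sx+ty)(x,y)\,ds\,dt .$$
If $z$ and $z+x$ lie in the ball, then also $|g(z+x,y)-g(z,y)|\le a|x||y|^2$. Hence
$$|g(z,x+y)-g(z,x)-g(z+x,y)|\le2a|x||y|(|x|+|y|).$$
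This is the cost of halving one interval. Let $\Sigma_k(g)$ be the sum of $g(X_s,X_t-X_s)$ over the $2^k$ intervals $(s,t]$ of generation $k$. Telescoping gives
$$|\Sigma_0(g)-\Sigma_k(g)|\le2aQ(I)\quad\text{for all }k.$$

It remains to show that a subsequence of $\Sigma_k(g)$ tends to the sum over jumps. By (3) and Fatou's lemma, almost surely $\Sigma_k(|x|^2)$ is bounded along some subsequence. Split $g$ into $g\chi(x/\eta)$ and $g(1-\chi(x/\eta))$. The second part is continuous and vanishes near $x=0$, so by (★) its sums converge to its sum over jumps. The first part is bounded by $a\eta|x|^2$. It therefore contributes $O(\eta)$ both to $\Sigma_k(g)$ along the subsequence and to the sum over jumps. Let $\eta\to0$. ∎

### Large jumps

Fix $\eta>0$ with $\ell=\lambda(\gamma>\eta)>0$. Let $S_1<S_2<\cdots$ be the jump times of the Poisson process $\mu((0,t]\times\{\gamma>\eta\})$, whose rate $\ell$ is finite. Put $\tau_j=\tau(S_j)$ and
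$$\xi^n_j=h^{-1/2}(X_{S_j-}-X_{\tau_j}),\qquad\xi'^n_j=h^{-1/2}(X_{\tau_j+h}-X_{S_j}).$$

**Lemma 2.** *For each $k$, the vector $(\xi^n_j,\xi'^n_j)_{j\le k}$ converges stably to $\big(\sqrt{\kappa_j}\,\sigma_{S_j-}U_j,\ \sqrt{1-\kappa_j}\,\sigma_{S_j}U_j'\big)_{j\le k}$.*

*Proof.* **Reduction to $W$.** Let $u_n\le v_n\le u_n+h$ be finite stopping times with $\sup_{u_n\le s<v_n}|\sigma_s-\sigma_{u_n}|\to0$ almost surely. We claim that
$$X_{v_n}-X_{u_n}-\sigma_{u_n}(W_{v_n}-W_{u_n})=o_P(\sqrt h). \tag{5}$$
The drift is $O(h)$, and $\int_{u_n}^{v_n}(\sigma_s-\sigma_{u_n})dW_s$ has second moment $o(h)$. For $\varepsilon>0$, the compensated jump integral over $\{\gamma>\varepsilon\}$ is $O(h)$ outside an event of probability $O(h)$. The one over $\{\gamma\le\varepsilon\}$ has second moment at most $h\int_{\{\gamma\le\varepsilon\}}\gamma^2d\lambda$. Letting $\varepsilon\to0$ proves (5).

Since $\sigma$ is càdlàg, (5) applies to $(S_j,\tau_j+h)$, and to $(\tau(s),s)$ for each fixed $s>0$. The process
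$$A^n_s=1\wedge h^{-1/2}\big|X_{s-}-X_{\tau(s)}-\sigma_{\tau(s)}(W_s-W_{\tau(s)})\big|$$
is adapted and left-continuous. The compensation formula and dominated convergence give
$$E\sum_{S_j\le t}A^n_{S_j}=\ell\int_0^tEA^n_s\,ds\to0\quad\text{for every }t.$$
Also $\sigma_{\tau_j}\to\sigma_{S_j-}$. Let $\kappa^n_j=(S_j-\tau_j)/h$. Let $U^n_j$ and $U'^n_j$ be the increments of $W$ over $(\tau_j,S_j]$ and $(S_j,\tau_j+h]$, each divided by the square root of the interval's length. By (S1), it now suffices to prove that $(\kappa^n_j,U^n_j,U'^n_j)_{j\le k}\to(\kappa_j,U_j,U'_j)_{j\le k}$ stably.

**The limit for $W$.** The vector $S=(S_1,\dots,S_k)$ has a density. For $c\in\mathbb R^k$ and $l\in\mathbb Z^k\setminus\{0\}$, the Riemann–Lebesgue lemma gives
$$Ee^{ic\cdot S+2\pi il\cdot\kappa^n}=Ee^{i(c+2\pi l/h)\cdot S}\to0 .$$
Thus $(S,\kappa^n)\to(S,\kappa)$ in law.

A Brownian motion and a Poisson process in the same filtration are independent. So, given $S$, the family $(W,U^n,U'^n)$ is centred Gaussian. Once $S_1,\dots,S_k$ lie in distinct cells, $(U^n,U'^n)$ is standard Gaussian, and its covariances with each $W_t$ are at most $\sqrt h$. Therefore $(S,W,\kappa^n,U^n,U'^n)\to(S,W,\kappa,U,U')$ in law. Apply (S2) with $Z=(S,W)$. ∎

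### Conclusion

For small $\varepsilon>0$, write $f=f_\varepsilon+f^\varepsilon$ with $f_\varepsilon=f\chi(x/\varepsilon)$. Let $s\le T$, and let $z$ range over a closed ball containing $X([0,T])$. Below, $\Lambda$ denotes finite random variables that depend on neither $n$ nor $\varepsilon$.

**The part $f_\varepsilon$.** Integrating the bound in (A) from $x=0$ gives
$$|\nabla_{z,x}f|\le\Lambda e(\varepsilon)|x|^2,\qquad|f|\le\Lambda e(\varepsilon)|x|^3\qquad(|x|\le\varepsilon).$$
By the product rule, $f_\varepsilon(s,\cdot,\cdot)$ satisfies (4) and $|\nabla_xf_\varepsilon|\le a|x|^2$, with $a=\Lambda e(\varepsilon)$. On each cell, apply Lemma 1 to $f_\varepsilon(\tau,\cdot,\cdot)$ and then use the Hölder bound in time. This gives
$$
\sup_{t\le T}|\mathcal E^n(f_\varepsilon)_t|\le\Lambda e(\varepsilon)\,h^{-1/2}\!\!\sum_{\text{cells }I\subset[0,T]}\!\!Q(I)+\Lambda h^{\alpha-1/2}\sum_{s\le T}|\Delta X_s|^2, \tag{6}
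$$
and $h^{-1/2}\sum_IQ(I)$ has mean at most $CT$. The gradient bounds also give
$$
\sup_{t\le T}|F(f_\varepsilon)_t|\le\Lambda e(\varepsilon)\sum_{T_j\le T}|\Delta X_{T_j}|^2(|U_j|+|U'_j|). \tag{7}
$$
The last sum has finite $\mathcal F$-conditional mean. These bounds show in particular that the series in Theorem A converge absolutely.

**The part $f^\varepsilon$.** This function vanishes for $|x|\le\varepsilon/2$. Take the times $S_j$ for $\eta=\varepsilon/4$; there are none if $\ell=0$. By (★), for $n$ large, depending on $\omega$, only cells containing some $S_j$ contribute to $\mathcal E^n(f^\varepsilon)$, and each contains just one. The cell of $S_j$ contributes
$$
h^{-1/2}\Big[f^\varepsilon\big(\tau_j,\ X_{S_j-}-\sqrt h\,\xi^n_j,\ \Delta X_{S_j}+\sqrt h(\xi^n_j+\xi'^n_j)\big)-f^\varepsilon(S_j,X_{S_j-},\Delta X_{S_j})\Big].
$$
Replacing $\tau_j$ by $S_j$ costs at most $\Lambda h^{\alpha-1/2}$. The function $f^\varepsilon(S_j,\cdot,\cdot)$ is differentiable and $(\xi_j^n,\xi'^n_j)$ is tight. So the contribution equals
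$$\nabla_xf^\varepsilon\,(\xi^n_j+\xi'^n_j)-\nabla_zf^\varepsilon\,\xi^n_j+o_P(1),$$
with the gradients evaluated at $(S_j,X_{S_j-},\Delta X_{S_j})$.

This contribution enters at time $\tau_j+h$. Moving these finitely many times to the $S_j$ is a time change of size at most $h$. Lemma 2 and (S1) now give $\mathcal E^n(f^\varepsilon)\to F(f^\varepsilon)$ stably. Indexing the limit by $(S_j)$ instead of $(T_j)$ does not change its $\mathcal F$-conditional law, because the marks are i.i.d. and both lists contain every time with a nonzero term.

By (6), (7) and (S3), we may let $\varepsilon\to0$. This proves Theorem A. ∎

## 5. Proof of Theorem B

By (L1) with $\nu=1$, we have $X_t=X'_t+\sum_{s\le t}\Delta X_s$, where $X'=X_0+\int b'\,ds+\int\sigma\,dW$ and $b'$ is bounded. Define two processes, constant on each cell, by
$$
U^n_s=\frac{W_{\tau+h}-W_\tau}{\sqrt h},\qquad
R^n_s=\frac1h\Big(\int_\tau^{\tau+h}b'_v\,dv+\int_\tau^{\tau+h}(\sigma_v-\sigma_\tau)\,dW_v\Big).
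$$
Then
$$h^{-1/2}(X'_{\tau+h}-X'_\tau)=\sigma_\tau U^n_s+\sqrt h\,R^n_s. \tag{8}$$
By (3), $E|R^n_s|^2\le C$. By the Burkholder–Davis–Gundy inequality, each moment of (8) is bounded uniformly in $n$ and $s$.

### The Gaussian term

Put
$$L^n(g)_t=h^{-1/2}\int_0^{t_h}\big(g_\tau(U^n_s)-\rho(g_\tau)\big)\,ds .$$

**Lemma 3.** *$L^n(g)$ converges stably to $\int w\,dW+\int\bar w\,d\overline W$.*

*Proof.* Take an orthonormal basis $(H_k)_{k\ge0}$ of $L^2(\rho)$ with $H_0=1$ and $H_k(u)=u_k$ for $1\le k\le m$. Let $B^k=W^k$ for $1\le k\le m$. Let $B^k$, $k>m$, be independent Brownian motions, independent of $\mathcal F$. Put
$$L(g)_t=\sum_{k\ge1}\int_0^t\rho(g_sH_k)\,dB^k_s .$$
The terms with $k\le m$ add up to $\int w\,dW$. Given $\mathcal F$, the rest is a centred Gaussian process with independent increments. By Parseval's identity its covariance is $\int_0^t\bar w_s^2\,ds$. So $L(g)$ has the required conditional law.

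By (L3) and dominated convergence, $s\mapsto g_s$ is a bounded, adapted, càdlàg process in $L^2(\rho)$. For any such process $\tilde g$, Doob's inequality and the convergence of Riemann sums give
$$
\limsup_nE\sup_{t\le T}|L^n(\tilde g)_t|^2+E\sup_{t\le T}|L(\tilde g)_t|^2\le8E\int_0^T\rho(|\tilde g_s|^2)\,ds. \tag{9}
$$
For $K\ge m$, let $c_{jk}=\rho(g_{j/K}H_k)$, and let $g^K_s=\sum_{k=0}^Kc_{jk}H_k$ for $j/K\le s<(j+1)/K$. With $\tilde g=g-g^K$, the right side of (9) tends to $0$ as $K\to\infty$. By (S3), it suffices to treat $g^K$.

The random walks $B^{n,k}_t=\sqrt h\sum_{i\le t/h}H_k(U^n_{ih})$, $1\le k\le K$, converge jointly in law to $(B^k)_{k\le K}$ by Donsker's theorem. They are functions of $W$, and the first $m$ of them converge uniformly to $W$. By (S2), the convergence is stable. Finally,
$$L^n(g^K)_t=\sum_{j\le KT}\sum_{k=1}^Kc_{jk}\big(B^{n,k}_{t\wedge\frac{j+1}K}-B^{n,k}_{t\wedge\frac jK}\big)+O_P(\sqrt h)$$
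uniformly in $t$, where the error comes from the cells touching the points $j/K$. By (S1), $L^n(g^K)\to L(g^K)$ stably. ∎

### Averaging

From now on $L^2$ means $L^2(\Omega\times[0,T],P\otimes ds)$. We write "u.c.p." for convergence in probability, uniformly on $[0,T]$. Write $\zeta^n\rightharpoonup\zeta$ if $(\zeta^n)$ is bounded in $L^2$, $\zeta\in L^2$, and $\int_0^t\zeta^n_sds\to\int_0^t\zeta_sds$ in probability for each $t$.

**Lemma 4.** *(i) If $\zeta^n\rightharpoonup\zeta$ and $\varphi^n\to\varphi$ in $L^2$, then $\int_0^t\varphi^n_s\zeta^n_s\,ds\to\int_0^t\varphi_s\zeta_s\,ds$ u.c.p.*

*(ii) Suppose that $E|\zeta^n_s|^2\le C$. Suppose also that for each cell $I=(\tau,\tau+h]$, the integral $\int_I\zeta^n_sds$ is $\mathcal F_{\tau+h}$-measurable and $|E_\tau\int_I\zeta^n_sds|\le Ch^{3/2}$. Then $\zeta^n\rightharpoonup0$.*

*Proof.* (i) By Cauchy–Schwarz we may take $\varphi^n=\varphi$, and then $\varphi=1_{A\times[0,c]}$ with $A\in\mathcal F$, since these functions span a dense subspace of $L^2$. Convergence for each $t$ is then the hypothesis. It is uniform because the $\frac12$-Hölder constants of $t\mapsto\int_0^t(\zeta^n_s-\zeta_s)ds$ are bounded in probability, again by Cauchy–Schwarz.

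(ii) The conditional means add up to $O(\sqrt h)$. The centred cell integrals are orthogonal, with total variance $O(h)$. An incomplete cell contributes $O_P(h)$. ∎

**Lemma 5.** *Let $\Psi_s(\omega,u)$ be real, measurable and continuous in $u$, with $|\Psi_s(u)|\le C(1+|u|^p)$. Then*
$$\int_0^t\Psi_s(U^n_s)R^n_s\,ds\to\int_0^t\rho(\Psi_sr_s)\,ds\quad\text{u.c.p.}$$

*Proof.* **A fixed test function.** First let $\Psi_s=\varphi\in C_c^\infty(\mathbb R^m)$. Fix a cell $I=(\tau,\tau+h]$, and write $U,R$ for the values of $U^n,R^n$ on it. The martingale $E_s\varphi(U)$ is a smooth solution of the backward heat equation evaluated at $(s,W_s-W_\tau)$. Therefore
$$\varphi(U)=\rho(\varphi)+h^{-1/2}\int_IE_s[\nabla\varphi(U)]\cdot dW_s .$$
Let $Y$ be a square-integrable martingale with $d\langle Y,W^l\rangle_v=y^l_v\,dv$, where $y$ is bounded and adapted. For $s\in I$, the Itô isometry gives
$$
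E_\tau[\varphi(U)(Y_s-Y_\tau)]=h^{-1/2}\sum_l\int_\tau^sE_\tau[\partial_l\varphi(U)\,y^l_v]\,dv. \tag{10}
$$
Apply (10) to the stochastic integral in $R$:
$$
hE_\tau[\varphi(U)R^j]=E_\tau\int_I\Big(\varphi(U)b'^j_s+h^{-1/2}\sum_k\partial_k\varphi(U)(\sigma^{jk}_s-\sigma^{jk}_\tau)\Big)ds .
$$
Apply it again, to $\partial_k\varphi$ and the martingale $N^{jk}$ of (L2). The drift of $\sigma$ contributes $O(h^{3/2})$, so Fubini's theorem gives
$$
hE_\tau[\varphi(U)R^j]=E_\tau\int_I\Big(\varphi(U)\,b'^j_s+\sum_{k,l}\frac{\tau+h-s}{h}\,\partial_k\partial_l\varphi(U)\,\tilde\sigma^{jkl}_s\Big)ds+O(h^{3/2}). \tag{11}
$$
By Lemma 4(ii), the difference between $\varphi(U^n)R^{n,j}$ and the integrand in (11) is $\rightharpoonup0$. Lemma 4(ii) also gives
$$\varphi(U^n_s)\rightharpoonup\rho(\varphi),\qquad\frac{\tau+h-s}{h}\,\partial_k\partial_l\varphi(U^n_s)\rightharpoonup\tfrac12\rho(\partial_k\partial_l\varphi).$$
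By Lemma 4(i), we may multiply these by $b'$ and $\tilde\sigma$. Since $\rho(\partial_k\partial_l\varphi)=\int\varphi(u)(u_ku_l-1_{\{k=l\}})\rho(du)$, we obtain
$$\varphi(U^n_s)R^n_s\rightharpoonup\rho(\varphi r_s).$$

**The general case.** By Lemma 4(i), the claim holds for finite sums $\Psi'=\sum_i1_{A_i}(\omega,s)\varphi_i(u)$ with $A_i$ measurable and $\varphi_i\in C_c^\infty$.

Put $|\varphi|_*=\sup_u|\varphi(u)|/(1+|u|^{p+1})$. The map $(\omega,s)\mapsto\Psi_s$ is bounded and measurable, with values in the closure of $C_c^\infty$ for this norm. That space is separable, so we can choose $\Psi'$ with $E\int_0^T|\Psi_s-\Psi'_s|_*^4ds\le\varepsilon^4$. Hölder's inequality with exponents $4,4,2$ gives
$$E\int_0^T|\Psi_s-\Psi'_s|_*\,(1+|U^n_s|^{p+1})\,|R^n_s|\,ds\le C\varepsilon\quad\text{for all }n.$$
Likewise $E\int_0^T|\rho((\Psi_s-\Psi'_s)r_s)|\,ds\le C\varepsilon$. Let $\varepsilon\to0$. ∎

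### Conclusion

**Removing the jumps.** If $\delta$ is not zero, then $|f(s,z,x+y)-f(s,z,x)|\le C(1\wedge|y|)$. The function $1\wedge|y|$ is subadditive. So replacing $\Delta_iX$ by $\Delta_iX'$ in the last argument of $f$ changes the left side of (2) by at most $C\sum_{s\le T}(\sqrt h\wedge|\Delta X_s|)$. This has mean at most $CT\int(\sqrt h\wedge\gamma)\,d\lambda$, which tends to $0$ by dominated convergence.

**Linearizing.** Let $\Phi(s,z,v)=\int f(s,z,vu)\rho(du)$, so that $\rho(g_s)=\Phi(s,Z_s)$. By (8), up to a u.c.p. negligible term, the left side of (2) equals
$$
\begin{aligned}
L^n(g)_t&+h^{-1/2}\int_0^{t_h}\big[f(\tau,X_\tau,\sigma_\tau U^n_s+\sqrt hR^n_s)-f(\tau,X_\tau,\sigma_\tau U^n_s)\big]ds\\
&-h^{-1/2}\int_0^{t_h}\big[\Phi(s,Z_s)-\Phi(\tau,Z_\tau)\big]ds .
\end{aligned}
$$
In the two integrals, replace the first argument $\tau$ of $f$ and $\Phi$ by $s$. By (L3) and the moment bounds, the supremum of the error has mean $O(h^{\alpha-1/2})$. The fundamental theorem of calculus turns the expression into
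$$
L^n(g)_t+\int_0^{t_h}G^n_sR^n_s\,ds-\int_0^{t_h}\bar G^n_s\,\frac{Z_s-Z_\tau}{\sqrt h}\,ds, \tag{12}
$$
where
$$
G^n_s=\int_0^1\nabla_xf\big(s,X_\tau,\sigma_\tau U^n_s+c\sqrt hR^n_s\big)\,dc,\qquad
\bar G^n_s=\int_0^1\nabla_{z,v}\Phi\big(s,Z_\tau+c(Z_s-Z_\tau)\big)\,dc .
$$
Since $Z$ is càdlàg, $Z_\tau\to Z_s$ for almost every $(\omega,s)$.

**The last term of (12).** The function $\Phi(s,\cdot)$ is $C^1$, and its gradient is bounded when $v$ is bounded. So $\bar G^n_s\to\nabla_{z,v}\Phi(s,Z_s)$ in $L^2$. By (3) and Lemma 4(ii), $(Z_s-Z_\tau)/\sqrt h\rightharpoonup0$. By Lemma 4(i), the term tends to $0$ u.c.p.

**The middle term of (12).** For each $(\omega,s)$, the function $\nabla_xf(s,\cdot,\cdot)$ is uniformly continuous on compact sets. Hence, for every $K$,
$$\big(G^n_s-\psi_s(U^n_s)\big)1_{\{|U^n_s|+|R^n_s|\le K\}}\to0\quad\text{almost everywhere.}$$
The excluded set has measure at most $C/K^2$, so $G^n_s-\psi_s(U^n_s)\to0$ in measure. This difference is bounded in $L^4$, by (L3) and the moment bounds for (8). It therefore tends to $0$ in $L^2$.

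Since $R^n$ is bounded in $L^2$, we may replace $G^n_s$ by $\psi_s(U^n_s)$. Lemma 5, applied to each entry of $\psi$, shows that the middle term converges u.c.p. to $\int_0^t\rho(\psi_sr_s)\,ds$. The upper limit $t_h$ makes no difference, because the limit is continuous in $t$.

Lemma 3 and (S1) now give (2). This proves Theorem B. ∎
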